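\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Hlog}{H_{\mathrm{log}}}
\newcommand{\Hlogbar}{\bar{H}_{\mathrm{log}}}
\newcommand{\Alog}{\mathfrak{A}_{\mathrm{logical}}}
\newcommand{\Agr}{\mathfrak{A}_{\mathrm{ground}}}
\newcommand{\Ofin}{\Omega_{\mathrm{fin}}}

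\title{Ground states of homological codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all pure ground states, frustration free or not, of the generalized toric code on a locally finite CW complex. The sectors with finitely many excitations are classified by the proper homotopy type. For periodic complexes of polynomial growth we prove that there are no other sectors if and only if the group of charges is finite and the stabilizer module has projective dimension at most one over the integral group ring. It follows that such a model has finitely many sectors in exactly three cases: linear growth with a finite dimensional logical algebra, quadratic growth with a unique frustration free ground state, or a unique ground state. We also determine when the orbit space of ground state configurations is $T_0$. It is not $T_0$ for the three dimensional toric code, which disproves a conjecture of Cheng, Higson, Polo Ojito and Prodan.
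\end{abstract}

\section{Introduction}\label{sec:intro}

A homological code is specified by a CW complex $E$, a finite abelian group $G$ and a degree $n$. It has a qudit on each $n$-cell and commuting interactions indexed by the cells of dimension $n\pm1$. Kitaev's toric code \cite{Kitaev} is the case of a surface and $n=1$, and homological product codes \cite{BravyiHastings} give examples in higher dimensions. Vrana and Farkas \cite{VF} studied the model on noncompact complexes. They identified the frustration free ground states with the states on a logical algebra, built charged states from (co)homology classes at infinity, and showed that both depend only on the proper homotopy type of $E$. They also found ground states which are not frustration free, and left the classification of all ground states open.

On the square lattice this problem was solved by Cha, Naaijkens and Nachtergaele \cite{CNN}: there are $|G|^2$ sectors, one for each anyon type. In three dimensions there are also ground states containing infinite flux strings \cite{Vadnerkar}. The most general result so far is due to Cheng, Higson, Polo Ojito and Prodan \cite{CHPP}. Using a theorem of ref.~\cite{LLN}, they identify the ground states of a stabilizer model with the states on a groupoid C*-algebra. They list the pure ones when the logical algebra is trivial (the Lagrangian case) and the orbit space of the groupoid is $T_0$. They conjecture that the $T_0$ property holds for every admissible Lagrangian model. They prove it under the hypothesis that all ground state configurations have finitely many excitations, and verify this hypothesis for several models in one and two dimensions.

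In this paper we describe the pure ground states without the Lagrangian and $T_0$ assumptions, give an exact criterion for the $T_0$ property, and show that the conjecture is false. Our main result decides, for every periodic complex of polynomial growth, whether all ground states have finitely many excitations. This is precisely the question of whether the states constructed from homology at infinity in ref.~\cite{VF} account for all sectors. The answer is phrased in terms of the stabilizer and charge modules, which were introduced for $\Z^d$-invariant codes by Haah \cite{Haah} and developed by Ruba and Yang \cite{RubaYang}.

The paper is organized as follows. Section \ref{sec:results} summarizes the results and section \ref{sec:examples} applies them to examples, including the counterexample to the conjecture. Section \ref{sec:model} sets up the model. Sections \ref{sec:ground} and \ref{sec:localized} treat pure ground states and localized sectors on arbitrary complexes. Section \ref{sec:pointlike} relates the energy of ground states to a geometric property of the excitations. In section \ref{sec:periodic} we translate this property into algebra and prove the main theorems.

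\section{Results}\label{sec:results}

Formal definitions are given in section \ref{sec:model}. A \emph{syndrome} is a joint eigenvalue pattern of the stabilizers, and its \emph{weight} is the number of violated terms of the Hamiltonian. Two syndromes are in the same \emph{class} if a local Pauli operator takes one to the other. A syndrome, possibly of infinite weight, is \emph{minimal} if no local Pauli operator lowers its weight. A \emph{sector} is a unitary equivalence class of pure ground states.

The ground states are the states whose syndrome is almost surely minimal, and they correspond to the states on an AF algebra $\Agr$. This much is known \cite{LLN,CHPP}. We show that on any complex the pure ground states are exactly the images of Pauli stabilizer states with minimal syndrome under asymptotically inner automorphisms of $\Agr$ (Theorem \ref{thm:pure}). Every sector contains a state with a definite syndrome iff the space of classes of minimal syndromes is $T_0$, and this happens iff every minimal syndrome is \emph{rigid}, meaning that it cannot be changed at zero cost far from a fixed cell (Theorem \ref{thm:rigid}).

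A state is \emph{localized} if its syndrome almost surely has finite weight. We classify the localized sectors by proper homotopy invariants (Theorem \ref{thm:localized}). When the logical algebra is finite dimensional, they are in bijection with
\[
H^n_\infty(E;G)\oplus H^\infty_{n-1}(E;\hat G).
\]

Suppose now that $E$ has polynomial growth and is periodic under a group $\Pi$. We may take $\Pi$ torsion free and nilpotent. Let $L$ be the stabilizer group, regarded as a $\Z\Pi$-module, and let $Q$ be the group of classes of finite syndromes. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}
\text{all ground states are localized}\iff |Q|<\infty\ \text{ and }\ \pd_{\Z\Pi}L\le1,
\end{equation}
where $\pd$ denotes projective dimension. In that case the energies of the ground states are uniformly bounded. For $G=\Z_p$ with $p$ prime, the last condition says that $L$ is projective over $\Z_p\Pi$. If the homology and locally finite cohomology groups of $E$ are finite, the criterion reduces to their vanishing in a range of degrees (Corollary \ref{cor:topological}).

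From this we find all such models with finitely many sectors (Theorem \ref{thm:finite}):
\begin{itemize}
\item for linear growth, those with a finite dimensional logical algebra;
\item for quadratic growth, those with a unique frustration free ground state;
\item for faster growth, those with only one ground state.
\end{itemize}
Thus the picture of ref.~\cite{CNN} holds for every two dimensional periodic model with trivial logical algebra, and for no model with more than one ground state in higher dimensions.

Some hypotheses on $E$ are necessary. Without periodicity the answer is not a topological invariant, and for exponential growth the criterion fails (section \ref{sec:limits}). For intermediate growth we characterize the periodic models whose ground states have uniformly bounded energy (Corollary \ref{cor:subexp}), but we do not know whether $Q$ must then be finite.

\section{Examples}\label{sec:examples}

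\subsection{Toric codes in $\R^d$}\label{sec:cubic}

Give $E=\R^d$ any $\Z^d$-periodic cell structure and let $0\le n\le d$. The only nonzero homology group is $H_0$, and the only nonzero locally finite cohomology group is $H^d_{\lf}$. By Corollary \ref{cor:topological}, all ground states are localized iff $d-1\le n\le1$. This leaves the Ising chain, its dual, and the planar toric code.

On the cubic lattice the $T_0$ property fails in all the other cases. Passing to the dual lattice if necessary, we may assume $2\le n\le d$. Label the $n$-cubes of $\R^n\times\{0\}\subseteq\R^d$ by $k\in\Z^n$, orient them coherently, and fix $0\ne\chi\in\hat G$. For a subset $I$ of the infinite set $\{k:k_1+\dots+k_n=1\}$ put
\begin{equation}
\gamma_I=\sum_{k_1+\dots+k_n\le0}\chi e_k+\sum_{k\in I}\chi e_k,\qquad s_I=(0,\partial\gamma_I).
\end{equation}
For $n=2$ these are staircase-shaped strings, like the monotone strings of ref.~\cite{Vadnerkar}.

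Each $s_I$ is minimal. To see this, take $i\le n$ and project $\R^d$ onto the coordinates in $\{1,\dots,n\}\setminus\{i\}$. For an $(n-1)$-cube $c$ of the target, let $\mathcal F_{i,c}$ be the family of $(n-1)$-cells mapped onto $c$. These families are disjoint, they cover $\supp\partial\gamma_I$, and each contains exactly one cell of $\supp\partial\gamma_I$. The projection induces a chain map to a complex without $n$-cells, so for a finite $n$-chain $b$ the coefficients of $\partial b$ sum to zero over every family. Hence $\partial(\gamma_I+b)$ still meets every family, and the weight has not decreased.

The syndromes $s_\emptyset$ and $s_{\{k:k_1+\dots+k_n=1\}}$ lie in different classes, since they differ on infinitely many cells. Each is a limit of minimal syndromes from the class of the other, obtained by adding or removing finitely many cubes. Therefore the orbit space is not $T_0$. For $d=3$, $n=2$ and $G=\Z_2$ this is the three dimensional toric code. It is a finite range Lagrangian model, because $H_2(\R^3;\Z_2)=H^2_{\lf}(\R^3;\Z_2)=0$, so it is a counterexample to the conjecture of ref.~\cite{CHPP}. By Theorem \ref{thm:rigid} it has pure ground states outside the family constructed there. In these states infinitely many corners of a flux string are in superposition.

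\subsection{Homological product codes}

Let $E=F\times\R^2$ with $F$ a connected finite complex and the square lattice on $\R^2$. Then $H_j(E;\hat G)\simeq H_j(F;\hat G)$ and $H^j_{\lf}(E;G)\simeq H^{j-2}(F;G)$. Hence all ground states are localized iff
\[
H_n(F;\hat G)=0\quad\text{and}\quad H^{n-2}(F;G)=0.
\]
In that case there are exactly $|H_{n-1}(F;\hat G)|^2$ sectors, namely the anyon sectors constructed in \cite[section 3.3]{VF}. Otherwise there are ground states of infinite energy and infinitely many sectors. Taking $F$ to be a point and $n=1$ gives the sector count of ref.~\cite{CNN}.

\subsection{The role of the hypotheses}\label{sec:limits}

Write $\R^3$ as a ball with $S^2\times[0,\infty)$ attached, and give the cylinder a product cell structure. Spherical shells in this complex contain boundedly many cells, so by eq.~\eqref{eq:shell} all ground states are localized. For the cubic lattice on the same space this is false. No topological criterion can therefore apply to arbitrary cell structures.

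Next let $T$ be the $4$-regular tree, acted on by the free group on two generators. Form $T\times S^2$, where $S^2$ has two cells, and attach a $3$-ball to the sphere over each vertex. For $n=2$ and $G=\Z_2$ the model is the Ising model on $T$ in a field: there is one term for each flipped spin and one for each unsatisfied edge. Here $Q=0$ and $L$ is free over $\Z_2\Pi$. Nevertheless, flipping all spins gives a minimal syndrome of infinite weight. Indeed, flipping back a finite set of $k$ spins removes $k$ violations and creates at least $2k$. So the growth assumption cannot be omitted.

\section{The model and its syndromes}\label{sec:model}

Throughout, $G\ne0$ is a finite abelian group, $\hat G=\Hom(G,\Q/\Z)$, and $E$ is a connected, noncompact, finite dimensional, locally finite CW complex with set of cells $\mathcal E=\bigsqcup_i\mathcal E_i$. Two cells are adjacent if one meets the closure of the other. We use the resulting graph distance, write $N_r(T)$ for the set of cells within distance $r$ of $T$, and put $\vol(r)=\sup_v|N_r(v)|$. The growth of $E$ is that of the function $\vol$. In particular, subexponential growth means that $\vol$ is finite and $\vol(r)^{1/r}\to1$. We call $E$ \emph{periodic} if a group $\Pi$ acts on it by cell permuting homeomorphisms, freely on $\mathcal E$ and with finitely many orbits. Orientations are then chosen invariantly.

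For a function $y$ on the cells, $y_T$ denotes its restriction to $T$, extended by zero, and $|y|=|\supp y|$ is its weight. As in ref.~\cite{VF}, elements of $C_i$ and $C^i_{\lf}$ have finite support, while those of $C_i^{\lf}$ and $C^i$ are arbitrary. Put
\begin{align*}
P&=C^n_{\lf}(E;G)\oplus C_n(E;\hat G), & \bar P&=C^n(E;G)\oplus C^{\lf}_n(E;\hat G),\\
W&=C^{n+1}_{\lf}(E;G)\oplus C_{n-1}(E;\hat G), & \bar W&=C^{n+1}(E;G)\oplus C^{\lf}_{n-1}(E;\hat G).
\end{align*}
The groups $\bar P$ and $\bar W$ are compact in the product topology. The pairing
\[
[(a,b),(\delta,\gamma)]=\langle b,\delta\rangle-\langle\gamma,a\rangle\in\Q/\Z
\]
identifies $\bar P$ with the Pontryagin dual of $P$.

Let $\A$ be the quasi-local algebra with one copy of $\ell^2(G)$ on each $n$-cell. The Pauli operators $U(x)=X^aZ^b$, for $x=(a,b)\in P$, form a basis of the local observables and satisfy
\begin{equation}
U(x)U(x')=e^{2\pi i\langle b,a'\rangle}U(x+x')=e^{2\pi i[x,x']}U(x')U(x).
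\end{equation}
Every $\xi\in\bar P$ defines an automorphism by $\rho_\xi(U(x))=e^{2\pi i[x,\xi]}U(x)$, which is inner if $\xi\in P$. Up to the sign of $\xi$, these are the endomorphisms of \cite[section 7]{VF}.

The \emph{stabilizer group} and the \emph{syndrome map} $\sigma:\bar P\to\bar W$ are
\[
L=\partial^TC^{n-1}_{\lf}(E;G)\oplus\partial C_{n+1}(E;\hat G)\le P,\qquad\sigma(\delta,\gamma)=(\partial^T\delta,\partial\gamma).
\]
The value of $\sigma\xi$ at a cell depends only on the values of $\xi$ at adjacent cells. We write
\begin{equation}
\Omega=\sigma(\bar P),\qquad\Ofin=\Omega\cap W,\qquad\Gamma=\sigma(P),\qquad Q=\Ofin/\Gamma.
\end{equation}
Elements of $\Omega$ are \emph{syndromes}, cosets of $\Gamma$ are \emph{classes}, and elements of $Q$ are \emph{charges}.

Since $[(\partial^Tc,\partial f),(\delta,\gamma)]=\langle f,\partial^T\delta\rangle-\langle\partial\gamma,c\rangle$, the annihilator of $L$ in $\bar P$ is $\ker\sigma$. Thus $\Omega$ is the Pontryagin dual of $L$. The operators $U(\ell)$, $\ell\in L$, generate a commutative subalgebra of $\A$, which we identify with $C(\Omega)$. Then $U(x)^*fU(x)=f(\,\cdot+\sigma x)$ and $\rho_\xi(f)=f(\,\cdot+\sigma\xi)$ for $f\in C(\Omega)$. A state $\omega$ restricts to a probability measure $\mu_\omega$ on $\Omega$, its \emph{syndrome distribution}. If this is a point mass, we say that $\omega$ has a \emph{definite} syndrome.

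The star and plaquette projections of ref.~\cite{VF} are the indicator functions of the events $s_v=0$, $v\in\mathcal E_{n\pm1}$. Up to a constant, the formal Hamiltonian $H$ is therefore the function $s\mapsto|s|$. It follows that
\begin{equation}\label{eq:cost}
[H,U(x)]=U(x)\varepsilon_x,\qquad\varepsilon_x(s)=|s+\sigma x|-|s|,
\end{equation}
where the difference is computed on the finite set $\supp\sigma x$. A state is a \emph{ground state} if $\omega(A^*[H,A])\ge0$ for all local $A$. It is \emph{frustration free} if it has definite syndrome $0$.

\begin{defn}
A syndrome $s$ is \emph{minimal} if $\varepsilon_x(s)\ge0$ for all $x\in P$. The closed set of minimal syndromes is denoted by $\M$.
\end{defn}

From $\varepsilon_{x+x'}(s)=\varepsilon_x(s)+\varepsilon_{x'}(s+\sigma x)$ we see that, for $s\in\M$, the syndrome $s+\sigma x$ is minimal iff $\varepsilon_x(s)=0$. A finite syndrome is minimal iff it has the least weight in its class. Comparing $s=\sigma\xi$ with $\sigma(\xi-\xi_{N_R(v)})$ gives
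\begin{equation}\label{eq:shell}
|s_{N_{R-1}(v)}|\le|N_{R+1}(v)\setminus N_{R-1}(v)|\qquad(s\in\M).
\end{equation}

Finally, we recall the topological invariants of ref.~\cite{VF}. With $\bar L$ the closure of $L$ in $\bar P$, they are
\begin{align*}
\Hlog&=(P\cap\ker\sigma)/L=H^n_{\lf}(E;G)\oplus H_n(E;\hat G),\\
\Hlogbar&=\ker\sigma/\bar L=H^n(E;G)\oplus H^{\lf}_n(E;\hat G),\\
Q_\infty&=\sigma^{-1}(W)/(P+\bar L)=H^n_\infty(E;G)\oplus H^\infty_{n-1}(E;\hat G).
\end{align*}
The group $\Hlogbar$ is the Pontryagin dual of $\Hlog$, and there is an exact sequence
\begin{equation}\label{eq:exact}
\Hlog\to\Hlogbar\to Q_\infty\to Q\to0.
\end{equation}
The logical algebra $\Alog$ is the twisted group algebra of $\Hlog$ generated by the classes of the $U(x)$ with $\sigma x=0$. By \cite[section 6 and Theorem 8.1]{VF}, evaluation on these operators is a bijection from frustration free ground states to states on $\Alog$. This bijection preserves purity, and two pure states are unitarily equivalent iff their images are.

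\section{Ground states}\label{sec:ground}

Put $V_k(x)=U(x)1_{\{\varepsilon_x=k\}}$. This local observable has degree $k$, in the sense that $[H,V_k(x)]=kV_k(x)$. The time evolution is therefore $2\pi$-periodic. Averaging over it gives a conditional expectation $\mathbb E$ onto the fixed point algebra $\A_0$, with $\mathbb E(U(x))=V_0(x)$. Let $J$ be the closed ideal of $\A_0$ generated by the functions vanishing on $\M$, and put
\[
\Agr=\A_0/J.
\]
The next result is the description of refs.~\cite{LLN,CHPP} in our notation. We include a direct proof.

\begin{prop}\label{prop:ground}
A state $\omega$ is a ground state iff $\mu_\omega(\M)=1$. Composition with $\A\xrightarrow{\mathbb E}\A_0\to\Agr$ is an affine bijection from the states on $\Agr$ to the ground states, under which pure states correspond to pure ones.
\end{prop}
\begin{proof}
For a ground state, $0\le\omega(V_k(x)^*[H,V_k(x)])=k\,\mu_\omega(\varepsilon_x=k)$ for all $x$ and $k$, so $\mu_\omega(\M)=1$.

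Conversely, let $\mu_\omega(\M)=1$. Local observables of negative degree are combinations of operators $V_k(x)$ with $k<0$, so they annihilate the GNS vector $\psi$. Taking adjoints, $\omega$ vanishes on all local observables of nonzero degree. In particular $\omega=\omega\circ\mathbb E$. If $A=\sum_kA_k$ is the decomposition of a local observable by degree, then
\[
\omega(A^*[H,A])=\sum_{k\ge0}k\,\omega(A_k^*A_k)\ge0.
\]

Moves of zero cost preserve $\M$, so $fV_0(x)\psi=0$ whenever $f$ vanishes on $\M$. Hence $\omega$ vanishes on $J$. Conversely, a state pulled back from $\Agr$ satisfies $\mu_\omega(\M)=1$. The ground states form a face of the state space by the first statement, which gives the claim on purity.
\end{proof}

Let $\tilde L$ consist of the $(a,b)\in P$ such that $b$ is a cycle and $a$ pairs trivially with all finite $n$-cycles. Then $L\le\tilde L\le\ker\sigma$, and an element of $P$ pairs trivially with $\tilde L$ iff it lies in $\tilde L$. The operators $U(\ell)$, $\ell\in\tilde L$, generate a commutative algebra $\mathfrak D\subseteq\A_0$. Each of its characters has the form $U(\ell)\mapsto e^{2\pi i[\ell,\xi]}$ with $\xi\in\bar P$. A state extending such a character vanishes on $U(x)$ for $x\notin\tilde L$, because $U(x)$ fails to commute with some $U(\ell)$. The extension is thus unique, hence pure. We call it the \emph{stabilizer state} $\omega_\xi$. It has definite syndrome $\sigma\xi$, and $\omega_\xi=\omega_0\circ\rho_\xi$.

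\begin{thm}\label{thm:pure}
Identify ground states with states on $\Agr$. Then the pure ground states are exactly the states $\omega_\xi\circ\theta$, where $\sigma\xi\in\M$ and $\theta$ is an asymptotically inner automorphism of $\Agr$.
\end{thm}
\begin{proof}
These states are pure. For the converse we use the theorem of Kishimoto, Ozawa and Sakai \cite{KOS}: two pure states of a separable C*-algebra whose GNS representations have the same kernel are related by an asymptotically inner automorphism. Let $\pi$ be an irreducible representation of $\A_0$ vanishing on $J$. It suffices to find $\xi$ such that the GNS representation $\pi'$ of $\omega_\xi|_{\A_0}$ has the same kernel as $\pi$. Then $\omega_\xi$ vanishes on $J$, so $\sigma\xi\in\M$. The construction follows the diagonalization method for AF algebras \cite{SV}.

Exhaust $\mathcal E_n$ by finite sets $\Lambda_k$, and let $P_k\le P$ be the group of elements supported in $\Lambda_k$. Choose increasing finite subgroups $L_k\le\tilde L$ with two properties. First, $L_k$ contains the stabilizer generators of all cells adjacent to $\Lambda_k$. Second, each $x\in P_k$ either lies in $L_k$ or pairs nontrivially with $L_k$. Let $\mathfrak B_k$ and $\mathfrak D_k$ be the spans of $U(P_k+L_k)$ and $U(L_k)$.

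By the first property $\mathbb E$ preserves $\mathfrak B_k$, so $\A_0$ is the closure of the union of the finite dimensional algebras $\mathfrak B_k^0=\mathfrak B_k\cap\A_0$. By the second, $e\mathfrak B_ke=\mathbb Ce$ for each minimal projection $e$ of $\mathfrak D_k$. Consequently every closed ideal of $\A_0$ is generated by the minimal projections of the algebras $\mathfrak D_k$ that it contains.

Let $\mathcal F$ be the countable set of all these minimal projections which are not in $\ker\pi$. For $e,f\in\mathcal F$, irreducibility gives $\pi(f\mathfrak B_k^0e)\ne0$ for all large $k$. There are then minimal projections $e'\le e$ and $f'\le f$ of $\mathfrak D_k$ with $\pi(f'\mathfrak B^0_ke')\ne0$. They belong to $\mathcal F$ and are equivalent in $\mathfrak B_k^0$. Recursively, we obtain $e_1\ge e_2\ge\cdots$ in $\mathcal F$, taken from levels $k\to\infty$, such that every $f\in\mathcal F$ dominates a projection equivalent to some $e_j$.

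The sequence determines a character of $\mathfrak D$, hence a state $\omega_\xi$ with $\omega_\xi(e_j)=1$ for all $j$. We have $\pi'(f)\ne0$ for all $f\in\mathcal F$, so $\ker\pi'\subseteq\ker\pi$. If $A\in\mathfrak B_k^0\cap\ker\pi$, then $e_jAe_j=\omega_\xi(A)e_j$ for large $j$, and applying $\pi$ gives $\omega_\xi(A)=0$. Thus $\omega_\xi$ vanishes on the ideal $\ker\pi$, and $\ker\pi\subseteq\ker\pi'$.
\end{proof}

We next ask when every sector contains a state with a definite syndrome.

\begin{lem}\label{lem:atom}
Let $\omega$ be a pure state. If $\mu_\omega$ has an atom at $\sigma\xi$, then $\omega$ is equivalent to $\omega'\circ\rho_\xi$ for a pure frustration free ground state $\omega'$. In this case every state equivalent to $\omega$ has its syndrome distribution concentrated on $\sigma\xi+\Gamma$.
\end{lem}
\begin{proof}
The GNS space contains a unit vector $\psi$ with definite syndrome $\sigma\xi$. Composing its vector state with $\rho_{-\xi}$ gives $\omega'$. The vectors $U(x)\psi$ span a dense subspace and have syndromes $\sigma\xi+\sigma x$.
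\end{proof}

\begin{defn}
A minimal syndrome $s$ is \emph{rigid} if there is a finite set $K$ of cells such that no other element of $\M\cap(s+\Gamma)$ agrees with $s$ on $K$.
\end{defn}

Write $\M/\Gamma$ for the space of classes of minimal syndromes with the quotient topology. In the Lagrangian case this is the orbit space of ref.~\cite{CHPP}. The following theorem is a concrete form of Glimm's dichotomy \cite{Glimm}.

\begin{thm}\label{thm:rigid}
The following are equivalent:
\begin{enumerate}
\item\label{itm:rigid} every minimal syndrome is rigid;
\item\label{itm:T0} $\M/\Gamma$ is $T_0$;
\item\label{itm:definite} every pure ground state is equivalent to $\omega'\circ\rho_\xi$ for some pure frustration free ground state $\omega'$ and some $\xi\in\bar P$.
\end{enumerate}
\end{thm}
\begin{proof}
The quotient map is open, because $s\mapsto s+\sigma x$ is a homeomorphism between relatively open subsets of $\M$ when restricted to $\{\varepsilon_x=0\}$. So \ref{itm:T0} means that distinct classes have distinct closures in $\M$. A rigid point is isolated in the closure of its class, hence belongs to any class with the same closure. Thus \ref{itm:rigid} implies \ref{itm:T0}.

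Assume \ref{itm:rigid} and let $\omega$ be a pure ground state. The spectral projection of a $\Gamma$-invariant Borel set commutes with $\A$ in the GNS representation, so such a set has $\mu_\omega$-measure $0$ or $1$. Sorting syndromes by the set $K$ and their restriction to it, we cover $\M$ by countably many Borel sets, each meeting every class at most once. One of them, $Y$, has positive measure. Disjoint subsets of $Y$ have disjoint saturations, so they cannot both have positive measure. Hence $\mu_\omega|_Y$ is concentrated at a point, and Lemma \ref{lem:atom} gives \ref{itm:definite}.

Now suppose that $s\in\M$ is not rigid. There are $x_i\in P$ such that $y_i=\sigma x_i\ne0$, $y_i\to0$ and $\varepsilon_{x_i}(s)=0$. Passing to a subsequence, we may assume that the $y_i$ have disjoint supports and that the $x_i$ converge in $\bar P$. Costs add over disjoint supports and $\M$ is closed, so $s_I=s+\sum_{i\in I}y_i$ is minimal for every $I\subseteq\mathbb N$. The syndromes $s_\emptyset$ and $s_{\mathbb N}$ lie in distinct classes with equal closures, so \ref{itm:T0} fails.

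Replace $s$ by $s+\sum_iy_{2i}$ and $x_i$ by $x_{2i+1}-x_{2i}$. The properties of the $y_i$ and $s_I$ persist, and now $x_i\to0$. After passing to a further subsequence, the supports of the $x_i$ are at mutual distance greater than $4$. Let $f_i$ be the indicator of the event that the syndrome agrees with $s$ on $\supp y_i$. The partial isometry $T_i=U(x_i)f_i$ has orthogonal initial and final projections. The local unitaries
\[
u_i=\exp\bigl(\tfrac\pi4(T_i-T_i^*)\bigr)
\]
have disjoint supports, so $\theta(A)=\lim_k(u_1\cdots u_k)^*A(u_1\cdots u_k)$ is an automorphism of $\A$.

Write $s=\sigma\xi$. Applied to the GNS vector of $\omega_\xi$, the product $u_1\cdots u_k$ gives an equal superposition of vectors with the syndromes $s_I$, $I\subseteq\{1,\dots,k\}$. The syndrome of the pure state $\omega_\xi\circ\theta$ is therefore $s_I$, where $I$ is chosen by independent fair coin tosses. This is a ground state by Proposition \ref{prop:ground}. Its syndrome distribution has no atoms, so \ref{itm:definite} fails by Lemma \ref{lem:atom}.
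\end{proof}

\section{Localized sectors}\label{sec:localized}

\begin{defn}
A state $\omega$ is \emph{localized} if $\mu_\omega(\Ofin)=1$.
\end{defn}

Let $\widehat{\A}_{\mathrm{logical}}$ be the set of equivalence classes of irreducible representations of $\Alog$. For $\tau\in\widehat{\A}_{\mathrm{logical}}$ and $\xi\in\sigma^{-1}(W)$, let $\pi_{\xi,\tau}$ be the GNS representation of $\omega\circ\rho_\xi$, where $\omega$ is a frustration free ground state whose logical state is a vector state of $\tau$. Its equivalence class does not depend on the choice of $\omega$. An element $\eta\in\Hlogbar$ induces an automorphism $\rho_\eta$ of $\Alog$, and we let it act on $Q_\infty\times\widehat{\A}_{\mathrm{logical}}$ by $(h,\tau)\mapsto(h-\eta,\tau\circ\rho_\eta)$.

In \cite[Proposition 8.2]{VF} it is shown that $\pi_{\xi,\tau}$ depends on $\xi$ only through $[\xi]\in Q_\infty$. The next theorem shows that these representations exhaust the localized sectors and determines all coincidences among them.

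\begin{thm}\label{thm:localized}
The map $([\xi],\tau)\mapsto\pi_{\xi,\tau}$ induces a bijection from
\[
(Q_\infty\times\widehat{\A}_{\mathrm{logical}})/\Hlogbar
\]
onto the set of localized sectors. In particular, this set is determined by the proper homotopy type of $E$. The pure ground states in the sector of $\pi_{\xi,\tau}$ are given by the unit vectors supported on the syndromes of least weight in $\sigma\xi+\Gamma$.

If $\Hlog$ is finite, then for any fixed $\tau$ the map $[\xi]\mapsto\pi_{\xi,\tau}$ is a bijection from $Q_\infty$ onto the localized sectors. If $\Hlog$ is infinite, there are uncountably many localized sectors.
\end{thm}
\begin{proof}
Since $\Ofin$ is countable, the syndrome distribution of a localized state has an atom. By Lemma \ref{lem:atom}, each localized sector is some $\pi_{\xi,\tau}$. Conversely, every syndrome in $\sigma\xi+\Gamma$ occurs in $\pi_{\xi,\tau}$, and Proposition \ref{prop:ground} identifies the ground state vectors.

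If $\pi_{\xi,\tau}\simeq\pi_{\xi',\tau'}$, then $\sigma\xi-\sigma\xi'\in\Gamma$ by Lemma \ref{lem:atom}. Hence $\xi=\xi'+x+\eta$ with $x\in P$ and $\sigma\eta=0$. Whenever $\xi$ has this form, $\pi_{\xi,\tau}\simeq\pi_{\xi',\tau\circ\rho_\eta}$, because $\rho_x$ is inner and $\rho_\eta$ preserves frustration freeness. This is equivalent to $\pi_{\xi',\tau'}$ iff $\tau\circ\rho_\eta\simeq\tau'$, by the result of ref.~\cite{VF} recalled in section \ref{sec:model}. This proves the first bijection. The groups, maps and pairings involved are proper homotopy invariants.

Let $\Hlog$ be finite, and let $R_0$ be the kernel of $\Hlog\to\Hlogbar$, which is the radical of the commutator pairing. The center of $\Alog$ is spanned by the generators indexed by $R_0$, and irreducible representations are determined by their central characters. So $\Hlogbar$ acts transitively on them. The stabilizer is the annihilator of $R_0$, which equals the image of $\Hlog$. By eq.~\eqref{eq:exact} this is the kernel of $\Hlogbar\to Q_\infty$, and the second bijection follows.

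If $\Hlog$ is infinite, so is $\tilde L/L$, since the quotient of $\Hlog$ by $\tilde L/L$ embeds in the dual of $\tilde L/L$. There are then uncountably many frustration free stabilizer states, one for each character of $\tilde L/L$. Distinct ones in the same sector are orthogonal vectors in a separable Hilbert space, so each sector contains only countably many.
\end{proof}

\section{Pointlike excitations}\label{sec:pointlike}

A long flux loop cannot be assembled from small syndromes placed along the loop. We show that the absence of such objects governs the energy of ground states.

\begin{defn}\label{def:pointlike}
A closed subgroup $\Omega$ of a product $\prod_{v\in\mathcal E}G_v$ of finite abelian groups is \emph{pointlike} if there is an $r\ge1$ such that every $s\in\Omega$ can be written as
\begin{equation}\label{eq:pointlike}
s=\sum_{v\in\supp s}t_v,\qquad t_v\in\Omega,\quad\supp t_v\subseteq N_r(v).
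\end{equation}
\end{defn}

It is enough to write each $s$ as a locally finite sum of elements of $\Omega$ which have bounded diameter and lie within bounded distance of $\supp s$, with bounds independent of $s$. One then assigns each term to a nearest cell of $\supp s$.

The first direction is a discrete hole filling argument, and does not require periodicity.

\begin{prop}\label{prop:bounded}
Suppose that $E$ has subexponential growth, that the group of syndromes is pointlike, and that every charge has a representative of weight at most $M$. Then $|s|\le M$ for all $s\in\M$.
\end{prop}
\begin{proof}
Decompose $s\in\M$ as in eq.~\eqref{eq:pointlike}. Fix a cell, write $N_R$ for the ball of radius $R$ around it, and put $f(R)=|s_{N_R}|$. The syndrome $t=\sum_{v\in N_R\cap\supp s}t_v$ is finite, so there is a $t'\in t+\Gamma$ with $|t'|\le M$.

The syndrome $s-t$ agrees with $s$ outside $N_{R+r}$. Inside $N_{R+r}$ it receives contributions only from the $t_v$ with $v\in N_{R+2r}\setminus N_R$. Comparing $s$ with $s-t+t'$, minimality gives
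\[
f(R)\le f(R+r)\le\vol(r)\bigl(f(R+2r)-f(R)\bigr)+M.
\]
Hence $f(R+2r)-M\ge(1+\vol(r)^{-1})(f(R)-M)$. If $f(R)>M$ for some $R$, then $f$ grows exponentially, which is impossible.
\end{proof}

For the converse, let $\M_\kappa$ be the set of syndromes with $\varepsilon_x(s)\ge0$ whenever $|x|\le\kappa$. These closed sets decrease to $\M$.

\begin{lem}\label{lem:clusters}
Suppose that $E$ is periodic and that all minimal syndromes are finite. There are $\kappa$ and $r$ such that every $s\in\M_\kappa$ is a sum of syndromes with pairwise disjoint supports, each of diameter at most $2r$.
\end{lem}
\begin{proof}
Fix a cell $v$. For $t\in\M$, the syndromes agreeing with $t$ on the finite set $\{v\}\cup\supp t$ form an open set. Finitely many of these sets cover the compact set $\M$, and by compactness they also cover some $\M_\kappa$. There are finitely many orbits of cells, so we get $\kappa$ and $r$ with the following property. For each $s\in\M_\kappa$ and each cell $v$ there is a set $T$ with $v\in T\subseteq N_r(v)$ and $s_T\in\Omega$.

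The remainder $s-s_T$ is again in $\M_\kappa$. Indeed, $\varepsilon_x(s-s_T)\ge\varepsilon_x(s)$, as one sees cell by cell from the subadditivity of the weight. Now enumerate the cells and split off such a piece at each cell in turn.
\end{proof}

The next proof uses a discrete version of the flat norm decomposition of geometric measure theory \cite{Federer}.

\begin{prop}\label{prop:pointlike}
Suppose that $E$ is periodic of subexponential growth and that all minimal syndromes are finite. Then the group of syndromes is pointlike.
\end{prop}
\begin{proof}
Take $\kappa$ from Lemma \ref{lem:clusters} and let $s\in\Omega$. Minimize $|\xi|+(\kappa+1)\varepsilon_\xi(s)$ over the $\xi\in P$ supported in a finite set, and take a limit point as the set exhausts $\mathcal E_n$. This gives $\xi\in\bar P$ such that
\begin{equation}\label{eq:flat}
(|\xi+x|-|\xi|)+(\kappa+1)\,\varepsilon_x(s+\sigma\xi)\ge0\qquad(x\in P),
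\end{equation}
where the first difference is computed on $\supp x$. If $|x|\le\kappa$, that difference is at most $\kappa$, so the integer $\varepsilon_x(s+\sigma\xi)$ is nonnegative. Thus $s+\sigma\xi\in\M_\kappa$.

We claim that $\supp\xi$ lies within a distance of $\supp s$ which is bounded independently of $s$. Let $v\in\supp\xi$, suppose that $s$ vanishes on $N_{D+1}(v)$, and put $f(R)=|\xi_{N_R(v)}|$. For $R\le D$ apply eq.~\eqref{eq:flat} to $x=-\xi_{N_R(v)}$. The syndrome changes only on $N_{R+1}(v)$, where its new value is that of $\sigma(\xi_{N_{R+2}(v)\setminus N_R(v)})$. Therefore
\[
f(R)\le(\kappa+1)\vol(1)\bigl(f(R+2)-f(R)\bigr).
\]
With $c^{-1}=(\kappa+1)\vol(1)$ and $f(0)=1$, we get $(1+c)^k\le f(2k)\le\vol(2k)$ whenever $2k\le D$. Subexponential growth bounds $D$, proving the claim.

Finally, $s=(s+\sigma\xi)-\sum_v\sigma(\xi_{\{v\}})$, and Lemma \ref{lem:clusters} decomposes the first term. All the resulting pieces have bounded diameter and lie within bounded distance of $\supp s$.
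\end{proof}

Every charge has a minimal representative, so the two propositions give the following.

\begin{cor}\label{cor:subexp}
Let $E$ be periodic of subexponential growth. The weights of the minimal syndromes are bounded iff the group of syndromes is pointlike and the charges have representatives of bounded weight.
\end{cor}

\section{Periodic complexes}\label{sec:periodic}

From now on $E$ is periodic and has polynomial growth. The group $\Pi$ is finitely generated and quasi-isometric to $\mathcal E$. By Gromov's theorem \cite{Gromov} we may replace it by a torsion free nilpotent subgroup of finite index. Let $d\ge1$ be its Hirsch length. The growth is linear iff $d=1$ and quadratic iff $d=2$, and in these cases $\Pi=\Z^d$.

We write $\pd$ for projective dimension over $\Z\Pi$ and use the following standard facts. The ring $\Z\Pi$ is noetherian \cite[section 15.3]{Robinson}. Every finite index subgroup $\Pi'$ is the fundamental group of a closed orientable aspherical $d$-manifold \cite[chapter VIII]{Brown}, so all modules have $\pd\le d+1$. Moreover,
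\begin{equation}\label{eq:finitepd}
\pd M=d+1\quad\text{for every finite module }M\ne0.
\end{equation}
To see this, restrict to a subgroup $\Pi'$ acting trivially on $M$ and note that $\Ext^{d+1}_{\Z\Pi'}(\Z_k,\Z)=H^d(\Pi';\Z)/k\ne0$ for $k>1$.

The modules $P$, $W$ and the finitely supported (co)chain groups are finite sums of modules $\Z\Pi/k\Z\Pi$, so they have $\pd\le1$. For an exact sequence $0\to M'\to C\to M''\to0$ with $\pd C\le1$, dimension shifting gives
\begin{equation}\label{eq:shift}
\max(1,\pd M')=\max(1,\pd M''-1).
\end{equation}
In particular, submodules of such a $C$ have $\pd\le d$.

\subsection{The stabilizer module}

By a \emph{periodic product} we mean a product $\prod_{v\in\mathcal E}G_v$ of finite abelian groups on which $\Pi$ acts by permuting the factors as it permutes the cells. Its Pontryagin dual is finitely generated and has $\pd\le1$. The group $\bar W$ is an example.

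\begin{prop}\label{prop:pd}
A closed invariant subgroup $\Omega$ of a periodic product is pointlike iff its Pontryagin dual satisfies $\pd\hat\Omega\le1$.
\end{prop}
\begin{proof}
Let $\Omega$ be pointlike with constant $r$. Let $G'_v$ be the group of elements of $\Omega$ supported in $N_r(v)$, and let $\Sigma:\prod_vG'_v\to\Omega$ be the summation map. It is continuous and equivariant, it enlarges supports by at most $r$, and every $s\in\Omega$ has a preimage supported in $\supp s$. We show that $\Omega'=\ker\Sigma$ is again pointlike.

For $y\in\Omega'$ and $T\subseteq\mathcal E$, the element $\Sigma(y_T)=-\Sigma(y_{\mathcal E\setminus T})$ is supported in $N_r(T\cap\supp y)\cap N_r(\mathcal E\setminus T)$. Subtract from $y_T$ a preimage supported in this set. The result, which we call a \emph{truncation} of $y$ to $T$, lies in $\Omega'$, is supported in $N_r(T\cap\supp y)$, and agrees with $y$ at each $v$ with $N_r(v)\subseteq T$.

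Finitely generated nilpotent groups have finite asymptotic dimension \cite{BellDranishnikov}. Hence for some $k$ there is a cover $\mathcal E=Y_0\cup\dots\cup Y_k$ in which each $Y_j$ is a union of uniformly bounded pieces at mutual distance greater than $2(k+2)r$. Put $y^{(0)}=y$. Given $y^{(j)}$, truncate it to $N_{(k+1-j)r}(B)$ for each piece $B$ of $Y_j$. These truncations have disjoint supports. Subtract all of them to obtain $y^{(j+1)}$. By induction, $y^{(j+1)}$ is supported in $N_{(j+1)r}(\supp y)$ and vanishes on $N_{(k-j)r}(Y_0\cup\dots\cup Y_j)$. Thus $y^{(k+1)}=0$, and the truncations give the required decomposition of $y$.

Dualizing $\Sigma$ gives an exact sequence $0\to\hat\Omega\to C\to\hat\Omega'\to0$ with $\pd C\le1$. We can repeat the construction with $\Omega'$ in place of $\Omega$. After $d$ steps, eq.~\eqref{eq:shift} and the bound $\pd\le d+1$ give $\pd\hat\Omega\le1$.

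For the converse we use a lifting argument familiar from algebraic dynamics \cite{LindSchmidt}. Choose generators of the groups $\hat G_v$ invariantly. They form a $\Z$-basis of a finitely generated free $\Z\Pi$-module $F_0$, each basis element being located at a cell, and $F_0$ maps onto $\hat\Omega$. The kernel $F_1$ is finitely generated, contains $mF_0$ for some $m\ge1$, and is projective if $\pd\hat\Omega\le1$. We have $\Omega=\Hom(F_0/F_1,\Q/\Z)$.

By the dual basis lemma there are finitely many $f_j\in F_1$ and module maps $\Theta_j:F_1\to\Z\Pi$ with $f=\sum_j\Theta_j(f)f_j$ for $f\in F_1$. Extend $\Theta_j$ to $F_0\to\Q\Pi$ and write $\Theta_j(f)=\sum_g\theta_{j,g}(f)g$. Fix a cell $o$. Each functional $\theta_{j,g}:F_0\to\Q$ is integral on $F_1$, so it defines an element of $\Omega$. By equivariance, both $\theta_{j,g}$ and $gf_j$ are supported within bounded distance of $go$.

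Lift $s\in\Omega$ to a functional $\tilde s:F_0\to\Q$ with the same support. Then
\[
\tilde s=\sum_{j,g}\tilde s(gf_j)\,\theta_{j,g}
\]
holds on $F_1$, and therefore on $F_0$. The coefficients $\tilde s(gf_j)$ are integers, and they vanish unless $go$ is within bounded distance of $\supp s$. Reducing modulo $\Z$ shows that $\Omega$ is pointlike.
\end{proof}

\subsection{The charge module}

To build an infinite minimal syndrome when $Q$ is infinite, we need charges which cannot be combined into anything lighter. We find them by mapping $Q$ to a function field. The first lemma is a standard consequence of P.~Hall's theory; compare ref.~\cite{RobinsonWilson}. For $\Pi=\Z^d$ it amounts to choosing a curve in the support of $Q$.

\begin{lem}\label{lem:field}
Let $Q$ be an infinite, finitely generated $\Z\Pi$-module of finite exponent. There exist a field $\K$ of positive characteristic, a finite index subgroup $\Pi'\le\Pi$, homomorphisms $\chi:\Pi'\to\K^\times$ and $\nu:\K^\times\to\Z$ with $\nu\circ\chi\ne0$, and a nonzero additive map $\phi:Q\to\K$ such that $\phi(gq)=\chi(g)\phi(q)$ for $g\in\Pi'$.
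\end{lem}
\begin{proof}
Dividing by a maximal submodule of infinite index, we may assume that every nonzero submodule of $Q$ has finite index. Then there is no nonzero finite submodule, so every nonzero endomorphism is injective with finite cokernel. The endomorphism ring is therefore a domain of prime characteristic $p$.

The image of $\Pi$ in the automorphism group of $Q$ is infinite, since otherwise $Q$ would be finite. Being finitely generated and nilpotent, it has a central element $z$ of infinite order. This element is transcendental over $\mathbb F_p$. Hence $Q$ is torsion free over $\mathbb F_p[z]$, and $Q/fQ$ is finite for all polynomials $f\ne0$.

Hall's generic freeness lemma \cite{Hall}, \cite[section 15.3]{Robinson} states the following. If $D$ is a principal ideal domain and $\Pi$ is polycyclic, then a finitely generated $D\Pi$-module has a free $D$-submodule $F$ such that each element of the quotient is killed by a power of one fixed nonzero $f_0\in D$. Apply it with $D=\mathbb F_p[z]$. For a prime $f$ not dividing $f_0$ we get $F/fF\simeq Q/fQ$, so $F$ has finite rank. Thus $Q$ embeds in the finite dimensional vector space $Q\otimes_D\mathbb F_p(z)$.

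By the Lie--Kolchin--Mal'cev theorem \cite[section 15.1]{Robinson}, some finite index subgroup $\Pi'$ has a common eigenvector $\phi$ in the dual of this space, after extending scalars to a finite extension $\K$ of $\mathbb F_p(z)$. The image of the eigenvalue character $\chi$ contains a positive power of $z$. Take $\nu$ to be the norm to $\mathbb F_p(z)$ followed by the order of vanishing at $z=0$.
\end{proof}

The second lemma adapts the differentiation argument used for unit equations in positive characteristic, see ref.~\cite{Masser}. For a subgroup $S\le\K^\times$, let $\len(y)$ be the least number of elements of $S$, with repetitions allowed, whose sum is $y$.

\begin{lem}\label{lem:units}
Let $\K$ have characteristic $p>0$, let $S\le\K^\times$ be finitely generated, and let $\nu:\K^\times\to\Z$ be a homomorphism. Suppose that $c,\lambda\in S$ and $\nu(\lambda)\ne0$. If $\len(y)=k<\infty$, then $\len(y+c\lambda^a)=k+1$ for some $a\in\mathbb N$.
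\end{lem}
\begin{proof}
Let $\K'\supseteq\K$ and $S'\supseteq S$ be the ultrapowers with respect to a nonprincipal ultrafilter on $\mathbb N$. Write $\mathcal O_p$ for the ring of $p$-adic integers. Taking ultralimits extends $\nu$ to a homomorphism $\nu':\K'^\times\to\mathcal O_p$.

We claim that if $w_1,\dots,w_h\in S'$ form a minimal $\K$-linearly dependent family, then the $\nu'(w_j)$ are congruent modulo $\Z$. Let $\sum_jc_jw_j=0$ with $c_j\in\K^\times$, and let $q$ be a power of $p$. Since $S/S^q$ is finite, $w_j=b_jz_j^q$ with $b_j\in S$ and $z_j\in S'$. Applying a $\K^q$-linear map $\Delta:\K\to\K$ coordinatewise gives another relation,
\[
\sum_j\frac{\Delta(c_jb_j)}{b_j}\,w_j=0.
\]
By minimality, either all its coefficients vanish or none do. As $\Delta$ is arbitrary, the elements $c_jb_j$ lie on one $\K^q$-line. So each ratio $c_jw_j/c_1w_1$ is a $q$th power in $\K'$, and its image under $\nu'$ is divisible by $q$. This holds for all $q$, hence $\nu'(c_jw_j)=\nu'(c_1w_1)$. The claim follows because $\nu(c_j)\in\Z$.

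Every linear relation is a combination of minimal ones. Therefore a $\K$-linear relation among elements of $S'$ remains valid when only the terms with a given value of $\nu'$ in $\mathcal O_p/\Z$ are retained.

Suppose that $\len(y+c\lambda^a)\le k$ for all $a$. Choose $a_i\in\mathbb N$ converging to an irrational $p$-adic integer, and let $u_0\in S'$ be the class of the sequence $(c\lambda^{a_i})$. Then $\nu'(u_0)\notin\Z$, and
\[
y\cdot1+u_0=u_1+\dots+u_l
\]
for some $l\le k$ and $u_j\in S'$. Retaining the terms in the class of $\nu'(u_0)$ shows that some $u_j$ with $j\ge1$ lies in that class. Retaining the terms in the class of $0$ then expresses $y$ as a sum of fewer than $k$ elements of $S'$. Evaluating at a suitable coordinate contradicts $\len(y)=k$.
\end{proof}

\begin{prop}\label{prop:charges}
If all minimal syndromes are finite, then $Q$ is finite.
\end{prop}
\begin{proof}
Take $r$ from Lemma \ref{lem:clusters}, and call a syndrome \emph{small} if its support has diameter at most $2r$. Every minimal syndrome is a sum of small ones with disjoint supports. In particular, small syndromes generate $Q$. They form finitely many orbits under any finite index subgroup of $\Pi$.

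Suppose that $Q$ is infinite and apply Lemma \ref{lem:field}, regarding $\phi$ as a map on $\Ofin$. The group $S$ generated by $\chi(\Pi')$ and the nonzero values of $\phi$ on small syndromes is finitely generated. Choose a small syndrome $t$ with $\phi(t)\ne0$ and with the least possible weight $w$. Choose $g\in\Pi'$ with $\nu(\chi(g))\ne0$. By Lemma \ref{lem:units} we can pick $a_1,a_2,\ldots$ successively so that
\[
s_k=g^{a_1}t+\dots+g^{a_k}t\qquad\text{satisfies}\qquad\len(\phi(s_k))=k.
\]

A syndrome of least weight in $s_k+\Gamma$ is minimal, so it is a disjoint sum of small syndromes. At least $k$ of them have a nonzero image under $\phi$, so its weight is at least $kw$. On the other hand, $|s_k|\le kw$. It follows that $s_k$ is minimal and that its $k$ terms have disjoint supports. The $s_k$ therefore converge to a minimal syndrome of infinite weight, a contradiction.
\end{proof}

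\subsection{The main theorems}

\begin{thm}\label{thm:main}
Let $E$ be periodic of polynomial growth. The following are equivalent:
\begin{enumerate}
\item\label{itm:loc} every ground state is localized;
\item\label{itm:fin} every minimal syndrome is finite;
\item\label{itm:bdd} the weights of the minimal syndromes are bounded;
\item\label{itm:pt} $Q$ is finite and the group of syndromes is pointlike;
\item\label{itm:alg} $Q$ is finite and $\pd_{\Z\Pi}L\le1$.
\end{enumerate}
When they hold, Theorem \ref{thm:localized} lists all sectors and all pure ground states.
\end{thm}
\begin{proof}
Conditions \ref{itm:loc} and \ref{itm:fin} are equivalent by Proposition \ref{prop:ground}, since each syndrome occurs in a stabilizer state. Propositions \ref{prop:pointlike} and \ref{prop:charges} show that \ref{itm:fin} implies \ref{itm:pt}. By Proposition \ref{prop:bounded}, \ref{itm:pt} implies \ref{itm:bdd}, which implies \ref{itm:fin}. Finally, \ref{itm:pt} and \ref{itm:alg} are equivalent by Proposition \ref{prop:pd}, because $\hat\Omega=L$.
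\end{proof}

\begin{cor}\label{cor:topological}
Suppose in addition that the groups $H_j(E;\hat G)$ and $H^j_{\lf}(E;G)$ are all finite. Then every ground state is localized iff
\[
H_j(E;\hat G)=0\ \text{ for }n-d+2\le j\le n,\qquad H^j_{\lf}(E;G)=0\ \text{ for }n\le j\le n+d-2.
\]
\end{cor}
\begin{proof}
The group $Q$ embeds in $H^{n+1}_{\lf}(E;G)\oplus H_{n-1}(E;\hat G)$, so it is finite. Let $B_j\le Z_j\le C_j(E;\hat G)$ be the boundaries and cycles, and put $p_j=\max(1,\pd B_j)$.

If $H_j=0$, then $B_j=Z_j$, and eq.~\eqref{eq:shift} gives $p_j=\max(1,p_{j-1}-1)$. If $H_j\ne0$, then $\pd H_j=d+1$ by eq.~\eqref{eq:finitepd}, whereas $B_j$ and $Z_j$ have $\pd\le d$. This forces $p_j=d$. Thus $p_n=\max(1,d-n+j)$, where $j\le n$ is the largest index with $H_j\ne0$. So $\pd B_n\le1$ iff the first vanishing condition holds.

The same argument in the cochain complex, with degrees increasing, shows that $\pd\partial^TC^{n-1}_{\lf}(E;G)\le1$ iff the second condition holds. The module $L$ is the direct sum of these two modules.
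\end{proof}

To count sectors we need one more lemma. The finiteness of $Q$ in it is due to Haah \cite{Haah} for prime qudit dimension and to Ruba and Yang \cite{RubaYang} in general, and we follow their homological argument.

\begin{lem}\label{lem:low}
If $d=1$, or if $d=2$ and $\Hlog=0$, then $Q$ is finite and $\pd L\le1$.
\end{lem}
\begin{proof}
For $d=1$, the submodule $L$ of $P$ has $\pd\le1$. For $d=2$ and $\Hlog=0$ we have $P/L\simeq\Gamma\le W$, so $\pd P/L\le2$, and $\pd L\le1$ by eq.~\eqref{eq:shift}.

Put $R=\Z\Pi$, a regular commutative ring of dimension $d+1$ whose maximal ideals have finite residue fields. For a finitely generated module $M$ of finite exponent, the sequence $0\to R\to\Q\Pi\to(\Q/\Z)\Pi\to0$ gives $\Ext^1_R(M,R)\simeq\Hom_R(M,(\Q/\Z)\Pi)$. This is the group of characters of $M$ which vanish on all but finitely many translates of each element. It equals $P$ for $M=P$ and $\Ofin$ for $M=L$, and the restriction map is $\sigma$. Since $\Ext^2_R(P,R)=0$, we obtain an isomorphism of abelian groups $Q\simeq\Ext^2_R(P/L,R)$.

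In the case $d=2$ this group equals $\Ext^3_R(W/\Gamma,R)$. In both cases $Q$ is thus of the form $\Ext^{d+1}_R(M,R)$ with $M$ finitely generated. Such a module is finitely generated and vanishes on localization at every nonmaximal prime, so it is finite.
\end{proof}

\begin{thm}\label{thm:finite}
Let $E$ be periodic of polynomial growth. The number of sectors is finite iff one of the following holds:
\begin{enumerate}
\item the growth is linear and $\Alog$ is finite dimensional;
\item the growth is quadratic and the frustration free ground state is unique;
\item the ground state is unique.
\end{enumerate}
In each case all ground states are localized, and the sectors are in bijection with $H^n_\infty(E;G)\oplus H^\infty_{n-1}(E;\hat G)$.
\end{thm}
\begin{proof}
The algebra $\Alog$ is finite dimensional iff $\Hlog$ is finite, and it has a unique state iff $\Hlog=0$. In the first two cases all ground states are localized by Lemma \ref{lem:low} and Theorem \ref{thm:main}. The group $Q_\infty$ is finite by eq.~\eqref{eq:exact}, and Theorem \ref{thm:localized} applies. In the third case the only ground state is frustration free, so $\Hlog=0$ and the same theorem applies.

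Conversely, suppose that there are finitely many sectors. Then $\Hlog$ is finite by Theorem \ref{thm:localized}, which settles the case $d=1$. Let $d\ge2$. We first show that every $s\in\M$ is finite.

By Lemma \ref{lem:atom}, different classes of minimal syndromes give different sectors. Hence the class of $s$ is fixed by a subgroup $\Pi'$ of finite index, and $gs-s$ is finite for each $g\in\Pi'$. For a cell $v$, the set $\{h\in\Pi':hv\in\supp s\}$ is thus changed in only finitely many elements by each left translation. Since $\Pi'$ is the fundamental group of a closed aspherical manifold of dimension at least two, it has one end, and this set is finite or cofinite. If $s$ were infinite, its support would contain almost all of some $\Pi'$-orbit, hence a fixed positive fraction of each large ball $N_R(v)$. By eq.~\eqref{eq:shell}, $|N_R(v)|$ would grow exponentially, which is impossible.

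Theorem \ref{thm:main} now shows that $Q$ is finite and $\pd L\le1$. The module $\Hlog$ is the quotient of a submodule of $P$ by $L$, so
\[
\pd\Hlog\le\max(d,\pd L+1)=d.
\]
By eq.~\eqref{eq:finitepd}, $\Hlog=0$. This settles the case $d=2$.

Finally let $d\ge3$. The module $\Gamma\simeq P/L$ has $\pd\le2$, and $\Ofin\le W$ has $\pd\le d$. Therefore $\pd Q\le\max(d,3)=d$, and $Q=0$ by eq.~\eqref{eq:finitepd}. Every minimal syndrome is then finite and in the class of $0$, so $\M=\{0\}$. All ground states are frustration free by Proposition \ref{prop:ground}, and there is only one such state because $\Hlog=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kitaev}
A.~Y. Kitaev, ``Fault-tolerant quantum computation by anyons,'' {\em Annals of Physics}, vol.~303, pp.~2--30, 2003.

\bibitem{BravyiHastings}
S.~Bravyi and M.~B. Hastings, ``Homological product codes,'' in {\em Proceedings of the 46th Annual ACM Symposium on Theory of Computing}, pp.~273--282, 2014.

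\bibitem{VF}
P.~Vrana and M.~Farkas, ``Homological codes and abelian anyons,'' arXiv:1505.01001, 2015.

\bibitem{CNN}
M.~Cha, P.~Naaijkens, and B.~Nachtergaele, ``The complete set of infinite volume ground states for Kitaev's abelian quantum double models,'' {\em Communications in Mathematical Physics}, vol.~357, pp.~125--157, 2018.

\bibitem{Vadnerkar}
S.~Vadnerkar, ``Superselection sectors in the 3d toric code,'' arXiv:2308.06883, 2023.

\bibitem{CHPP}
C.~Cheng, N.~Higson, D.~Polo Ojito, and E.~Prodan, ``Ground-state spaces of generalized stabilizer codes,'' arXiv:2610.33221, 2026.

\bibitem{LLN}
M.~Laca, N.~S. Larsen, and S.~Neshveyev, ``Ground states of groupoid C*-algebras, phase transitions and arithmetic subalgebras for Hecke algebras,'' arXiv:1804.01733, 2018.

\bibitem{Haah}
J.~Haah, ``Commuting Pauli Hamiltonians as maps between free modules,'' {\em Communications in Mathematical Physics}, vol.~324, pp.~351--399, 2013.

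\bibitem{RubaYang}
B.~Ruba and B.~Yang, ``Homological invariants of Pauli stabilizer codes,'' arXiv:2204.06023, 2022.

\bibitem{KOS}
A.~Kishimoto, N.~Ozawa, and S.~Sakai, ``Homogeneity of the pure state space of a separable C*-algebra,'' {\em Canadian Mathematical Bulletin}, vol.~46, pp.~365--372, 2003.

\bibitem{SV}
\c{S}.~Str\u{a}til\u{a} and D.~Voiculescu, {\em Representations of AF-algebras and of the group $U(\infty)$}. Lecture Notes in Mathematics 486, Springer, 1975.

\bibitem{Glimm}
J.~Glimm, ``Locally compact transformation groups,'' {\em Transactions of the American Mathematical Society}, vol.~101, pp.~124--138, 1961.

\bibitem{Federer}
H.~Federer, {\em Geometric Measure Theory}. Springer, 1969.

\bibitem{Gromov}
M.~Gromov, ``Groups of polynomial growth and expanding maps,'' {\em Publications Math\'ematiques de l'IH\'ES}, vol.~53, pp.~53--78, 1981.

\bibitem{Robinson}
D.~J.~S. Robinson, {\em A Course in the Theory of Groups}. Springer, second~ed., 1996.

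\bibitem{Brown}
K.~S. Brown, {\em Cohomology of Groups}. Springer, 1982.

\bibitem{BellDranishnikov}
G.~Bell and A.~Dranishnikov, ``Asymptotic dimension,'' {\em Topology and its Applications}, vol.~155, pp.~1265--1296, 2008.

\bibitem{LindSchmidt}
D.~Lind and K.~Schmidt, ``Homoclinic points of algebraic $\Z^d$-actions,'' {\em Journal of the American Mathematical Society}, vol.~12, pp.~953--980, 1999.

\bibitem{RobinsonWilson}
D.~J.~S. Robinson and J.~S. Wilson, ``Soluble groups with many polycyclic quotients,'' {\em Proceedings of the London Mathematical Society}, vol.~48, pp.~193--229, 1984.

\bibitem{Hall}
P.~Hall, ``On the finiteness of certain soluble groups,'' {\em Proceedings of the London Mathematical Society}, vol.~9, pp.~595--622, 1959.

\bibitem{Masser}
D.~W. Masser, ``Mixing and linear equations over groups in positive characteristic,'' {\em Israel Journal of Mathematics}, vol.~142, pp.~189--204, 2004.

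\end{thebibliography}
\end{document}
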